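\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bz{\bar\zeta}
\def\cP{{\cal P}}
\def\cQ{{\cal Q}}
\def\cI{{\cal I}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{Quasi-homogeneous black hole thermodynamics at all derivative orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental equation of a black hole in a generalized gravity theory is quasi-homogeneous if the coupling constants are rescaled together with the charges. It has been conjectured that every coupling must be treated in this way. We determine how many couplings are actually needed for rotating black holes in the general four-dimensional metric theory, with arbitrary powers and covariant derivatives of the curvature. To first order in the couplings, the interactions with $2n$ derivatives enter the fundamental equation through exactly $3n-10$ linear combinations for every $n\geq10$, and we give an explicit basis. These combinations must be thermodynamic variables, and no others are needed at this order, although the number of independent interactions grows at least as $n^3$. For $n=3,4,5$ the numbers are $1,2,3$, and the four remaining orders are determined to within three units. The first non-redundant parity-even coupling that is not needed has ten derivatives. We also exhibit theories in which the conjecture fails at finite coupling.
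\end{abstract}

\maketitle

\section{Introduction}

The scaling behavior of a fundamental equation $\Phi=\Phi(E^a)$ determines the Euler identity of a thermodynamic system. For laboratory systems $\Phi$ is homogeneous of degree one. For black holes it is quasi-homogeneous \cite{belg},
\be
\Phi(\lambda^{\beta_1}E^1,\lambda^{\beta_2}E^2,\ldots)=\lambda^{\beta_\Phi}\Phi(E^1,E^2,\ldots)\ ,
\label{qh}
\ee
and the Euler identity is the Smarr relation.

Quevedo, Quevedo and S\'anchez \cite{qqs} studied Eq.~(\ref{qh}) in three theories. They found that it holds only if the cosmological constant, the Born-Infeld parameter and the Gauss-Bonnet constant are counted among the $E^a$. They conjectured that the same is true of all couplings in all generalizations of Einstein gravity. Potentials conjugate to the cosmological and Lovelock couplings had been studied in \cite{krt}.

The most general result in this direction is due to Hajian, Tekin and U\c{c}anok \cite{ht,htu}, who promote every coupling to a conserved charge and obtain a universal Smarr formula. This shows that including all dimensionful couplings is \emph{sufficient}. Whether a coupling is \emph{necessary} has been decided case by case. The question is independent of the debate on whether couplings can be varied physically \cite{yz}, because it asks how many independent terms the Smarr relation contains.

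Couplings that can be removed by a field redefinition are obvious exceptions to the conjecture, and we call them redundant. For the others, the closest work is that of Reall and Santos \cite{rs}, who computed the first-order corrections to Kerr thermodynamics with six and eight derivatives. Parity-odd couplings drop out, and the three parity-even couplings give three independent corrections. Later work has treated higher orders in the couplings \cite{mpl,lap} and the corrected metric for interactions algebraic in the curvature \cite{lhy}. To our knowledge, the set of corrections produced by the full theory, with covariant derivatives and at arbitrary order, has not been determined.

In this work we determine that set. We find that the agreement with the conjecture at six and eight derivatives is special to those orders. The number of necessary couplings grows only linearly with the number of derivatives.

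In Sec.~\ref{sec:qh}, we give the criterion for a coupling to be a thermodynamic variable and state the main theorem. In Sec.~\ref{sec:kerr}, we evaluate a general interaction on the Kerr metric. In Sec.~\ref{sec:upper}, we derive the constraints obeyed by all corrections to the fundamental equation. In Sec.~\ref{sec:basis}, we construct interactions that realize every allowed correction, and we give counterexamples to the conjecture. Sec.~\ref{sec:con} contains our conclusions.

\section{Quasi-homogeneity and coupling constants}
\label{sec:qh}

We set $G=c=\hbar=k_B=1$ and consider the action
\be
{\cal S}=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R+\sum_i\alpha_iL_i\Big)\ .
\label{action}
\ee
Each \emph{operator} $L_i$ is a scalar polynomial in the Riemann tensor, its covariant derivatives and the volume form. It contains $2n_i\geq6$ derivatives of the metric. As usual, we assume that the non-extremal Kerr black holes deform smoothly with the couplings.

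In Boyer-Lindquist coordinates let
\be
x=\cos\theta\ ,\quad y=ax\ ,\quad \zeta=r-iy\ ,\quad \Sigma=\zeta\bz\ ,\quad \psi=M/\zeta^3\ .
\ee
Reall and Santos \cite{rs} showed that the first-order change of the entropy at fixed $M$ and $J$ is minus the Euclidean action of the new terms, evaluated on the uncorrected Kerr metric. Explicitly,
\be
S=S_0+\frac1{8T}\sum_i\alpha_iF[L_i]+O(\alpha^2)\ ,\qquad
F[L]=\int_{r_+}^\infty dr\int_{-1}^1dx\;\Sigma\,L\big|_{\rm Kerr}\ ,
\label{fe}
\ee
where $S_0=2\pi\big(M^2+\sqrt{M^4-J^2}\big)$ and $T$ is the Kerr temperature. By dimensional analysis, $S$ is quasi-homogeneous when all the $\alpha_i$ are rescaled. The Smarr relation is then
\be
M=2TS+2\Omega J+\sum_i(2n_i-2)\,\alpha_i\Pi_i\ ,\qquad \Pi_i=-\tfrac18F[L_i]+O(\alpha)\ .
\label{smarr}
\ee
The following observation tells us which couplings can be kept fixed.

\begin{proposition}
Suppose that the exact entropy satisfies
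\be
\beta_MM\partial_MS+\beta_JJ\partial_JS+\sum_i\beta_i\alpha_i\partial_{\alpha_i}S=\beta_SS\ .
\label{euler}
\ee
The weights may depend smoothly on the couplings, and $(\beta_M,\beta_J,\beta_S)\neq0$ at $\alpha=0$. Then, for each $i$, either $F[L_i]\equiv0$ or $\beta_i=(2n_i-2)\beta_M\neq0$ at $\alpha=0$.
\end{proposition}

\begin{proof}
Set $\alpha=0$. The case $J=0$ gives $\beta_S=2\beta_M$, and then $J\neq0$ gives $\beta_J=2\beta_M$. Hence $\beta_M\neq0$. Now differentiate Eq.~(\ref{euler}) with respect to $\alpha_i$ at $\alpha=0$. The derivatives of the weights multiply functions of length dimension $2$. The remaining term is $[\beta_i-(2n_i-2)\beta_M]F[L_i]/8T$, which has dimension $4-2n_i\neq2$. It must therefore vanish by itself.
\end{proof}

Let ${\cal V}_n$ be the space of functions $F[L]$, where $L$ ranges over all operators with $2n$ derivatives, and let $d_n=\dim{\cal V}_n$. In any basis of these operators, at least $d_n$ couplings must be rescaled. In a basis adapted to the kernel of $F$, the other couplings are absent from Eq.~(\ref{fe}). Thus $d_n$ is the number of thermodynamic variables required at this derivative order, to first order in the couplings. It is also the number of independent potentials $\Pi_i$ in Eq.~(\ref{smarr}).

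We allow complex combinations of operators, which does not change $d_n$. The reflection $x\to-x$ interchanges $\zeta$ and $\bz$, so $F$ is invariant under this interchange.

Let $W_2$ and $W_3$ be the quadratic and cubic invariants of the Weyl spinor $\Psi_{ABCD}$, normalized to equal $\psi^2$ and $\psi^3$ on the Kerr metric. For $p\geq2$, let $W_p$ be a monomial in $W_2,W_3$ that equals $\psi^p$ there.

\begin{theorem}
For every $n\geq10$,
\be
d_n=3n-10\ .
\ee
A basis of ${\cal V}_n$ is obtained by applying $F$ to
\begin{align}
&W_{k-2}\,\Box^{\,n-k}\,\bar W_2\ , && 4\leq k\leq n-1\ ,\label{famA}\\
&W_{k-3}\,\Box^{\,n-k}\,\bar W_3\ , && 6\leq k\leq n-1\ ,\quad k\ \hbox{even}\ ,\label{famB}\\
&X_b=M^n\zeta^{\,b-3n}\,\bz^{\,-b}\ , && b=0\ ,\quad b=4\ ,\quad\hbox{or}\quad 6\leq b\leq 3n/2\ .\label{famC}
\end{align}
Moreover, $d_3=1$, $d_4=2$, $d_5=3$, and $3n-13\leq d_n\leq3n-10$ for $6\leq n\leq9$.
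\end{theorem}

The values $d_3$ and $d_4$ are contained in \cite{rs}. Operators that realize the functions $X_b$ are constructed in Sec.~\ref{sec:basis}.

\section{Higher-derivative operators on the Kerr metric}
\label{sec:kerr}

We write $f\simeq g$ if $F[f]=F[g]$. Terms containing the Ricci tensor vanish on the Kerr metric. Divergences of covariant vector fields also drop out of $F$, because the Euclidean section has no boundary at the horizon and the fields decay rapidly at infinity.

\subsection{Curvature invariants}

We first recall a standard fact about operator bases \cite{rsw,sw}.

\begin{lemma}
\label{l1}
For $n\geq4$, every operator is, up to divergences and Ricci terms, a sum of monomials with at least four Weyl factors.
\end{lemma}

\begin{proof}
Up to Ricci terms and terms with more factors, the derivatives of each Weyl spinor may be totally symmetrized. A monomial with $j$ factors then corresponds to a polynomial in the spinor brackets of $j$ null momenta. Divergences correspond to multiples of the momentum conservation relations $\sum_{i'}\br{ii'}[i'i'']=0$.

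For $j\leq3$, these relations annihilate every product of an angle bracket and a square bracket. If $j\leq3$ and $n\geq4$, the monomial contains a derivative, and so it contains both kinds of bracket. It is therefore a divergence, up to terms with more factors. We repeat this until $j\geq4$.
\end{proof}

Let $\Delta_r=r^2-2Mr+a^2$ and $\Delta_y=a^2-y^2$, and define
\be
N=\frac{\Delta_r-\Delta_y}{\Sigma}=1-\frac M\zeta-\frac M{\bz}\ ,\quad
c=\frac{\Delta_r+\Delta_y}{\Delta_r-\Delta_y}\ ,\quad A=\frac N{\zeta^2}\ ,\quad w=\frac\zeta{\bz}\ .
\ee
On functions of $r$ and $y$,
\be
\Sigma\,\nabla f\cdot\nabla g=\Delta_rf_{,r}g_{,r}+\Delta_yf_{,y}g_{,y}\ ,\qquad
\Sigma\,\Box f=(\Delta_rf_{,r})_{,r}+(\Delta_yf_{,y})_{,y}\ .
\ee
In particular, $\nabla\zeta\cdot\nabla\zeta=\nabla\bz\cdot\nabla\bz=N$ and $\nabla\zeta\cdot\nabla\bz=Nc$.

With $P_l$ the Legendre polynomials and $0\leq l\leq m$, we introduce
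\be
\br{k,m,b,l}=\psi^kA^mw^bP_l(c)=M^kN^mP_l(c)\,\zeta^{-h}\bz^{-b}\ ,\qquad h=3k+2m-b\ .
\label{mono}
\ee
These functions are regular outside the horizon, since $l\leq m$. Complex conjugation interchanges $b$ and $h$. Note that $X_b=\br{n,0,b,0}$.

The next lemma is an application of the Killing spinor calculus of the Kerr metric \cite{wp,pr,abb}. What matters for us are the selection rules (i) and (ii).

\begin{lemma}
\label{l2}
Consider a monomial with $2n$ derivatives, made of $p$ factors $\Psi$, $q$ factors $\bar\Psi$ and covariant derivatives. On the Kerr metric it is a linear combination, with numerical coefficients, of the functions (\ref{mono}) with $k+m=n$, $k\geq p+q$ and $b,h\geq0$. Furthermore:

(i) If $b\leq5$, then $(b,l)$ is one of
\be
(0,0)\ ,\quad(2,1)\ ,\quad(3,2)\ ,\quad(4,0)\ ,\quad(4,2)\ ,\quad(4,3)\ ,\quad(5,l)\ \hbox{with }l\geq1\ .
\label{list}
\ee
The same holds with $h$ in place of $b$.

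(ii) The terms with $k=p+q$ have $b+l\equiv q$ modulo $2$. If $q=1$, they have $b=l+1$ and $l\geq2$.
\end{lemma}

\begin{proof}
The Killing spinor is $\kappa_{AB}=\zeta\,\omega_{AB}$, where $\omega_{AB}\omega^{AB}$ is constant. With $\xi$ the stationary Killing vector, one has, up to numerical factors,
\begin{gather}
\Psi_{ABCD}\propto\psi\,\omega_{(AB}\omega_{CD)}\ ,\qquad
\nabla_{AA'}\kappa_{BC}\propto\epsilon_{A(B}\xi_{C)A'}\ ,\nonumber\\
\nabla_{AA'}\xi_{BB'}\propto M\zeta^{-2}\omega_{AB}\epsilon_{A'B'}+{\rm c.c.}
\end{gather}
Differentiating $\kappa_{AB}\kappa^{AB}$ gives $\nabla_{AA'}\zeta\propto\omega_A{}^B\xi_{BA'}$.

Put $V=\xi/\zeta$ and $\chi_l=w^{l+1}\bar\omega^l$ for $l\geq1$, where $\bar\omega^l$ is the totally symmetrized $l$-th power of $\bar\omega$. Then $\bar\Psi\propto\psi\chi_2$. Suppressing numerical coefficients and contractions with $\epsilon$,
\begin{gather}
\nabla\psi\sim\psi\,\omega V\ ,\qquad \nabla\omega\sim V+\omega\omega V\ ,\nonumber\\
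\nabla V\sim\omega VV+\psi\,\omega+\psi\chi_1\ ,\qquad \nabla\chi_l\sim\omega V\chi_l+V\chi_{l+1}\ .
\label{rules}
\end{gather}
The first three rules are immediate. For the last one, note that $\bz^{-l-1}\bar\omega^l$ is proportional to the $l$-th derivative of $(\bar\kappa\cdot\bar\kappa)^{-1/2}$ with respect to the three components of $\bar\kappa$. By the chain rule and the Killing spinor equation, its covariant derivative is a contraction of $\xi$ with $\bz^{-l-2}\bar\omega^{l+1}$.

It follows that the monomial is a sum of complete contractions of $\psi^k$, $2m$ factors $V$, some factors $\omega$, and a product $\chi_{l_1}\cdots\chi_{l_s}$. Here $k+m=n$ and $k\geq p+q$.

The product of the $\chi$'s is $w^b$ times a polynomial in $\bar\omega$, with $b=\sum_i(l_i+1)$. Each of its irreducible parts is a multiple of some $w^b\bar\omega^l$. The spin $l$ obeys the Clebsch-Gordan rule for $l_1,\ldots,l_s$, and $l\equiv\sum_il_i$ modulo $2$. Each of the $2l$ primed indices must be contracted with a $V$, so $l\leq m$.

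Now use $V$, whose square is $\pm A$, to identify primed with unprimed indices. Then $\omega$ and $\bar\omega$ become vectors of constant norm in the three-space orthogonal to $\xi$, pointing along $\nabla\zeta$ and $\nabla\bz$. The cosine of the angle between these two directions is $c$. By rotational invariance, the contraction is a numerical multiple of $\psi^kA^mw^bP_l(c)$.

The only products with $b\leq5$ are
\be
1\ ,\quad\chi_1\ ,\quad\chi_2\ ,\quad\chi_3\ ,\quad\chi_1\chi_1\ ,\quad\chi_4\ ,\quad\chi_1\chi_2\ .
\ee
The product $\chi_1\chi_1$ gives $l=0,2$, and $\chi_1\chi_2$ gives $l=1,3$. This proves (\ref{list}).

The four functions $\psi,A,w,c$ locally determine $r,y,M,a$; indeed $\zeta^{-2}=A+\psi(1+w)$. The expansion is therefore unique. Applying the above to the conjugate monomial, we obtain $h\geq0$ and the second part of (i).

Finally, the terms with $k=p+q$ do not use the last two terms of $\nabla V$. They therefore contain exactly $s=q$ factors $\chi$, each with $l_i\geq2$. Since $b+l\equiv s$ modulo $2$, this proves (ii).
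\end{proof}

\subsection{Integration by parts}

Direct differentiation gives $\Box\zeta=2(\bz-M)/\Sigma$ and $\nabla\zeta\cdot\nabla c=\frac12(1-c^2)\Box\bz$, together with their conjugates. Let $U=\nabla\zeta/\zeta$ and $U'=\nabla\bz/\zeta$. Then $U\cdot U=U'\cdot U'=A$, $U\cdot U'=Ac$, and
\begin{gather}
\nabla\psi=-3\psi U\ ,\qquad\nabla w=w(U-wU')\ ,\qquad\nabla A=(\psi-2A)U+\psi w^2U'\ ,\nonumber\\
\nabla\cdot U=A+2\psi\ ,\qquad\nabla\cdot U'=2w(A+\psi w)-Ac\ ,\label{calc}\\
U\cdot\nabla c=(1-c^2)\,w(A+\psi w)\ ,\qquad U'\cdot\nabla c=(1-c^2)(A+\psi)\ .\nonumber
\end{gather}

Define $Z_0=U$, and $Z_l=[P_l'(c)\,U'-P_{l-1}'(c)\,U]/l$ for $l\geq1$. We use Legendre's equation and the relations $cP_l'-P_{l-1}'=lP_l$ and $P_l'-cP_{l-1}'=lP_{l-1}$. For $l\geq1$ they give
\begin{gather}
Z_l\cdot U=AP_l\ ,\qquad Z_l\cdot U'=AP_{l-1}\ ,\nonumber\\
\nabla\cdot Z_l=-[lA+(l-1)\psi]P_l+(l+1)\,w(A+\psi w)P_{l-1}\ .
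\end{gather}
For $g=\psi^kA^{m-1}w^b$ we also have
\be
\nabla\ln g=\Big[2-h+(m-1)\frac\psi A\Big]U+w\Big[-b+(m-1)\frac{\psi w}A\Big]U'\ .
\ee

Let $k\geq2$ and $m\geq\max(l,1)$. The vector field $gZ_l$ is then regular and decays at infinity. Its $r$ and $y$ components contain the factors $\Delta_r$ and $\Delta_y$, respectively. Hence $\nabla\cdot(gZ_l)\simeq0$. For $l\geq1$ this reads
\begin{multline}
(2-l-h)\br{k,m,b,l}+(m-l)\br{k+1,m-1,b,l}\\
+(l+1-b)\br{k,m,b+1,l-1}+(m+l)\br{k+1,m-1,b+2,l-1}\simeq0\ .
\label{Rl}
\end{multline}
For $l=0$ it reads
\begin{multline}
(3-h)\br{k,m,b,0}+(m+1)\br{k+1,m-1,b,0}\\
-b\,\br{k,m,b+1,1}+(m-1)\br{k+1,m-1,b+2,1}\simeq0\ .
\label{R0}
\end{multline}
Every term with a nonzero coefficient is again of the form (\ref{mono}), with its last entry not larger than its second.

\section{Constraints on the fundamental equation}
\label{sec:upper}

In this section $n\geq5$. By Lemmas \ref{l1} and \ref{l2}, only terms with $k\geq4$ need to be considered. Since $F$ has a definite dimension, we set
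\be
r_+=1\ ,\qquad t=a^2\ ,\qquad M=(1+t)/2\ .
\ee
The integral $F$ is analytic for $t>-1$. We may therefore test linear relations outside the physical range $0\leq t<1$.

\subsection{The transcendental part}

The quantities $\Sigma N$ and $\Sigma Nc$ are polynomials in $\zeta$ and $\bz$, of total degree at most one in $(M,a^2)$. Hence $\Sigma L$ is a sum of terms
\be
C\,M^ka^{2j}\zeta^{-\mu}\bz^{-\nu}\ ,\qquad k\geq4\ ,\quad k+j\leq n\ ,\quad d\equiv\mu+\nu=2n+k+2j-2\ ,
\label{terms}
\ee
with numerical coefficients $C$. In this subsection $k$ denotes the full power of $M$.

The function $f(r,y)=\zeta^{-\mu}\bz^{-\nu}$ is homogeneous. Applying the divergence theorem to the vector field $(rf,yf)$, we get
\be
(d-2)\,a\int_1^\infty\! dr\int_{-1}^1\!dx\,f=\int_{-a}^af(1,y)\,dy-a\int_1^\infty[f(r,a)+f(r,-a)]\,dr\ .
\ee
In the partial fraction expansion of $f(1,y)$, the simple poles combine into $\frac12(d-2)\gamma/(1+y^2)$, where
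\be
\gamma=\frac{2^{3-d}}{d-2}\binom{d-2}{\mu-1}\quad\hbox{if }\mu,\nu\geq1\ ,\qquad\gamma=0\quad\hbox{otherwise}\ .
\ee
The higher poles integrate to rational functions. Since $f(r,a)=i^{\mu-\nu}a^{-d}f(1,-r/a)$, we find
\be
\int_1^\infty\! dr\int_{-1}^1\!dx\,f=\gamma\,(1-\sigma a^{2-d})\,\frac{\arctan a}a+\hbox{rational}\ ,\qquad\sigma=\cos\frac{\pi(\mu-\nu)}2\ .
\ee
The rational part is a function of $t$ with poles at most at $t=0$ and $t=-1$. Note that $\sigma=0$ when $k$ is odd.

Summing over the terms (\ref{terms}), we obtain
\be
F[L]={\cal R}(t)+\big[\cP(t)-\cQ(t)\big]\frac{\arctan a}a\ ,
\label{form}
\ee
where ${\cal R}$ is rational and
\be
\cP=\sum C\gamma\,M^kt^j\ ,\qquad\cQ=t^{2-n}\sum_{k\ \rm even}C\gamma\sigma\,(M^2/t)^{k/2}\ .
\label{PQ}
\ee
The function $\cP$ is a polynomial in $t$. The function $\cQ$ contains only negative powers of $t$, because $2-n+k/2<0$. Since the arctangent is not rational, $F[L]$ determines both $\cP$ and $\cQ$.

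Suppose that $M^k$ is the lowest power occurring in (\ref{terms}). We call the value of $(\cP/M^k,\cQ/M^k)$ at $t=-1$ the \emph{leading vector}. Only the terms with this power of $M$ contribute to it. Each of them contributes
\be
C\gamma(-1)^j\,\big(1,(-1)^{\nu+1}\big)\quad(k\ \hbox{even})\ ,\qquad\quad C\gamma(-1)^j\,(1,0)\quad(k\ \hbox{odd})\ .
\label{lead}
\ee

\begin{lemma}
\label{l3}
For every operator, $(\cP-\cQ)/M^4$ vanishes at $t=-1$.
\end{lemma}

\begin{proof}
Only monomials with $p+q=4$ can contribute, through their terms $\br{4,m,b,l}$.

Let $q$ be even. At lowest order in $M$ we have $N=1$ and $c=(\zeta^2+\bz^2+4a^2)/(2\zeta\bz)$, which is odd in $\bz$. By Lemma \ref{l2}(ii), $b+l$ is even, so every exponent $\nu$ is odd. The two components of (\ref{lead}) are then equal.

Let $q=1$. Then $b=l+1$ and $l\geq2$, so the third term in Eq.~(\ref{Rl}) is absent. The first coefficient is nonzero, since $2-l-h=-2n-1$. Hence $\br{4,m,b,l}$ is equivalent to terms of order $M^5$, which do not contribute.

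The case $q=3$ follows by conjugation.
\end{proof}

The polynomial $\cP$ has degree at most $n$ and is divisible by $(1+t)^4$. This leaves $n-3$ parameters. The function $\cQ$ has $\lfloor n/2\rfloor-1$ parameters, and Lemma \ref{l3} imposes one condition. The pairs $(\cP,\cQ)$ therefore span a space of dimension at most
\be
n+\lfloor n/2\rfloor-5\ .
\label{dim1}
\ee

\subsection{The singularity at vanishing mass}

Put $a=i(1-\varepsilon)$ and let $\varepsilon\to0^+$. Then $t\to-1$ and $M\asymp\varepsilon$, where $\asymp$ means that the ratio stays between two positive constants. Both $\zeta$ and $\bz$ are now real and positive. The integrand is singular only near the corners $(r,x)=(1,\pm1)$.

Near the corner $x=-1$, let $\delta=(r-1)+(1+x)$. There $\zeta\asymp\delta+\varepsilon$, $\bz\asymp1$, and both $\Delta_r$ and $\Delta_y$ are $O(\delta)$. This corner contributes to $F[\br{k,m,b,l}]$ at most a constant times
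\be
\varepsilon^k\int_0^1\delta^{m+1}(\delta+\varepsilon)^{1-h-m}\,d\delta\ .
\ee
This expression is $O(\varepsilon^{k+3-h})$ if $h>3$, and $O(\varepsilon^k|\ln\varepsilon|)$ otherwise. At the other corner, $b$ replaces $h$. Since $b+h=2n+k$, we conclude that
\be
F[\br{k,m,b,l}]=O\big(\varepsilon^{\,3-2n+\min(b,h)}\big)\ .
\label{est}
\ee
For $X_b$ the integrand is positive, so the estimate is attained:
\be
F[X_b]\asymp\varepsilon^{\,3-2n+b}\ ,\qquad0\leq b\leq3n/2\ .
\label{sharp}
\ee
This last relation also holds for $n=3$ and $n=4$.

\begin{lemma}
\label{l4}
For every operator $L$ there are constants $c_0$ and $c_4$ such that
\be
F[L]=c_0F[X_0]+c_4F[X_4]+O(\varepsilon^{\,9-2n})\ .
\ee
\end{lemma}

\begin{proof}
By Eq.~(\ref{est}), the terms with $b\geq6$ and $h\geq6$ belong to the remainder. A term with $h\leq5$ may be replaced by its conjugate. It remains to treat the terms with $b\leq5$ and $(b,l)$ in the list (\ref{list}).

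For these terms $h\geq2n-1$. If $m\geq1$, we can therefore solve Eq.~(\ref{Rl}) or Eq.~(\ref{R0}) for its first term. This produces a term with the same $(b,l)$ and smaller $m$, together with terms of larger $b$. The latter are
\begin{gather}
(0,0)\to(2,1)\ ,\qquad(2,1)\to(4,0)\ ,\qquad(3,2)\to(5,1)\ ,\nonumber\\
(4,0),(4,2)\to(5,1),(6,1)\ ,\qquad(4,3)\to(6,2)\ ,\qquad(5,l)\to b=6,7\ .
\end{gather}
Here we used that the third coefficient vanishes in Eq.~(\ref{Rl}) for $b=l+1$, and in Eq.~(\ref{R0}) for $b=0$.

Each new term is either in the list (\ref{list}), or has $b\in\{6,7\}$ and $h\geq2n-3\geq7$. Every step lowers $m$ or raises $b$, so the procedure ends. Apart from the remainder, only terms of the list with $m=l=0$ survive. These are $X_0$ and $X_4$.
\end{proof}

\subsection{The rational part}

For large real $a$, we extend the $y$ integration to the whole line and obtain
\be
\int_1^\infty\! dr\int_{-1}^1\!dx\,\zeta^{-\mu}\bz^{-\nu}=\frac{\pi\gamma}{2a}+O(a^{1-d})\ .
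\ee
The error in the term (\ref{terms}) is $O(a^{k+3-2n})$. Since $k\leq n$, it follows that
\be
F[L]=\frac{\pi\cP}{2a}+O(a^{3-n})\ .
\ee

Now suppose that $\cP=\cQ=0$ and $F[L]\not\equiv0$. Then $F[L]$ is rational. It is regular at $t=0$, and it is $O(t^{(3-n)/2})$ at infinity. It is therefore a finite sum of powers $(1+t)^{-s}$ with $s\geq(n-3)/2$.

Write the largest exponent as $s=2n-3-b$, so that $b\leq(3n-3)/2$. By Lemma \ref{l4} and Eq.~(\ref{sharp}), either $b=0$, or $b=4$, or $b\geq6$. The dimension of a space of such functions is at most the number of possible largest exponents, which is
\be
\lfloor(3n-3)/2\rfloor-3\ .
\label{dim2}
\ee
Adding (\ref{dim1}) and (\ref{dim2}), we obtain for both parities of $n$
\be
d_n\leq3n-10\ ,\qquad n\geq5\ .
\label{upper}
\ee

\section{Thermodynamic and non-thermodynamic couplings}
\label{sec:basis}

\subsection{A basis of thermodynamic couplings}

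The three families (\ref{famA})--(\ref{famC}) contain
\be
(n-4)+\big(\lfloor(n-1)/2\rfloor-2\big)+\big(\lfloor3n/2\rfloor-3\big)=3n-10
\ee
elements. We first show that, for $n\geq5$, their integrals are linearly independent.

We have $\Box\bz^{-s}=s(s-1)\bz^{-s-2}+O(M)$. For $L=W_p\Box^{n-k}\bar W_q$ with $k=p+q$, the lowest term of $\Sigma L$ is thus a positive multiple of
\be
M^k\zeta^{1-3p}\,\bz^{\,1-3q-2(n-k)}\ .
\ee
By Eq.~(\ref{lead}), its leading vector is a positive multiple of $(1,0)$ for odd $k$, and of $(1,(-1)^q)$ for even $k$. The operators (\ref{famA}) and (\ref{famB}) with a given $k$ therefore have independent leading vectors. For $X_b$, both $\cP$ and $\cQ$ are divisible by $M^n$.

In a vanishing linear combination, the coefficients of (\ref{famA}) and (\ref{famB}) must then vanish successively for $k=4,5,\ldots,n-1$. The coefficients of the $X_b$ vanish by Eq.~(\ref{sharp}).

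It remains to realize the $X_b$ by operators. Let $\cI$ be the algebra of functions obtained by evaluating operators, with any number of derivatives, on the Kerr metric. It contains $\psi^p$ for $p\geq2$. It is closed under conjugation, under $\Box$, and under $(f,g)\mapsto\nabla f\cdot\nabla g$. Equations (\ref{calc}) give
\begin{align}
\Box\psi^p&=3p\,\psi^p\big[(3p-1)A-2\psi\big]\ ,\label{id1}\\
\nabla\psi^{p-2}\cdot\nabla(\psi^2A)&=3(p-2)\,\psi^p\big[8A^2-\psi A-\psi w^2Ac\big]\ ,\label{id2}\\
\Box(\psi^pA)&=(3p+2)\,\psi^p\big[(3p+1)A^2-4\psi A-2\psi w^2Ac\big]+2\psi^{p+2}(1+w^4)\ .\label{id3}
\end{align}
By Eq.~(\ref{id1}), $\psi^pA\in\cI$ for $p\geq2$. For $p\geq4$, it follows that $\psi^pA^2\in\cI$. Equation (\ref{id2}) then gives $\psi^{p+1}w^2Ac\in\cI$, and Eq.~(\ref{id3}) gives
\be
\psi^kw^4\in\cI\ ,\qquad k\geq6\ .
\ee

Since $\bar\psi=\psi w^3$ and $\bar w=1/w$, the algebra $\cI$ contains, for $n\geq6$,
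\begin{align}
X_{3q}&=\psi^{n-q}\,\bar\psi^q\ , && q=0\ \hbox{ or }\ 2\leq q\leq n-2\ ,\nonumber\\
X_{3q+4}&=(\psi^{n-q}w^4)\,\bar\psi^q\ , && q=0\ \hbox{ or }\ 2\leq q\leq n-6\ ,\label{avail}\\
X_{3q+2}&=\psi^{n-q-2}\;\overline{\psi^{q+2}w^4}\ , && 4\leq q\leq n-4\ .\nonumber
\end{align}
Of the values of $b$ in (\ref{famC}), this misses $\{7,8\}$ for $n=6$, $\{7,8,10\}$ for $n=7$, and $\{7,8,11\}$ for $n\geq8$. Hence $d_n\geq3n-13$ for all $n\geq6$.

Now let $n\geq10$. In this case (\ref{avail}) includes $X_{10}$, $X_{13}$, $X_{14}$ and $X_{16}$. Put $Y_b=\br{n-1,1,b,0}$. Since $\bar A=w^2A$, the algebra $\cI$ contains $Y_4=(\psi^{n-3}w^4)(\psi^2A)$ and
\be
Y_{3q}=(\psi^{n-1-q}A)\,\bar\psi^q\ ,\qquad Y_{3q+2}=\psi^{n-1-q}\,\overline{\psi^qA}\ ,\qquad2\leq q\leq n-3\ .
\ee
Eliminating $\br{n-1,1,b+1,1}$ between Eqs.~(\ref{Rl}) and (\ref{R0}), and writing $K=3n-3\geq27$, we obtain
\be
b(b-1)\,Y_{b+2}\simeq(K-b)(K-b-1)\,Y_b-2(K-b)\,X_b+2b\,X_{b+3}\ .
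\ee
We use this relation five times. Each time it expresses one new function through three that are already realized:
\begin{center}
\begin{tabular}{c|c|c}
$\ b\ $ & already realized & \ new\ \\ \hline
4 & $Y_6,\ Y_4,\ X_4$ & $X_7$\\
13 & $\ Y_{15},\ X_{13},\ X_{16}\ $ & $Y_{13}$\\
11 & $Y_{13},\ Y_{11},\ X_{14}$ & $X_{11}$\\
10 & $Y_{12},\ X_{10},\ X_{13}$ & $Y_{10}$\\
8 & $Y_{10},\ Y_8,\ X_{11}$ & $X_8$
\end{tabular}
\end{center}
Thus $F[X_b]\in{\cal V}_n$ for every $b$ in (\ref{famC}). Together with the bound (\ref{upper}), this proves the theorem for $n\geq6$.

\subsection{Six, eight and ten derivatives}

The non-redundant operators with up to ten derivatives were enumerated in \cite{rsw}. Up to conjugation, we may take them to be
\be
W_3\ ;\qquad W_2^2\ ,\ W_2\bar W_2\ ;\qquad W_2W_3\ ,\ W_3\bar W_2\ ,\ W_2\Box W_2\ ,\ W_2\Box\bar W_2\ .
\ee
There is one class of each of the last two types. Our representatives are non-redundant because their four-graviton contact amplitudes do not vanish. These amplitudes are proportional to $(\br{12}\br{34}/s_{12})^4(s_{12}^5+s_{13}^5+s_{14}^5)$ and to $s_{12}\br{12}^4[34]^4$, respectively.

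For $n=3$ we obtain $X_0$, and for $n=4$ we obtain $X_0$ and $X_6$. Equation (\ref{sharp}) then gives $d_3=1$ and $d_4=2$.

As a check on the normalization, direct integration gives
\be
F[W_3]=\frac{7-35t+21t^2-t^3}{168\,(1+t)^3}\ .
\ee
The cubic Riemann invariant of \cite{rs} equals $96\,{\rm Re}\,\psi^3$ on the Kerr metric. The extremal mass at $|J|=1$ is therefore shifted by $\alpha/14$, in agreement with Eq.~(1.5a) of that reference.

For $n=5$, the integrals of $X_0$, $X_6$ and $W_2\Box\bar W_2$ are independent by the previous subsection. On the other hand, Eq.~(\ref{id1}) gives $W_2\Box W_2=30\psi^4A-12\psi^5$, and Eq.~(\ref{R0}) gives $11\psi^4A\simeq2\psi^5$. Therefore
\be
F[L_*]\equiv0\ ,\qquad L_*={\rm Re}\,\big(11\,W_2\Box W_2+72\,W_2W_3\big)\ .
\ee
This identity is closely related to the syzygies among Kerr invariants found in \cite{al}. It shows that $d_5=3$, which completes the proof of the theorem.

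The operator $L_*$ is parity even, and it changes graviton scattering at first order. Nevertheless, its coupling is absent from Eqs.~(\ref{fe}) and (\ref{smarr}) at that order, for every value of the spin. No non-redundant parity-even operator with fewer derivatives has this property.

\subsection{Finite couplings}

A coupling with $F[L]\equiv0$ may still appear at second order. An elementary construction shows that many couplings never appear.

The speciality discriminant $D=W_2^3-W_3^2$ vanishes on every spacetime of Petrov type D. Let $L$ be a real operator in the ideal generated by $D^2$, $D\bar D$ and $\bar D^2$. The first variation of $L$ vanishes on the Kerr metric, and so does its contribution to the Wald entropy \cite{wald}. For example, the Kerr metric solves the theory
\be
{\cal S}=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big(R+\alpha\,\big|W_2^3-W_3^2\big|^2\Big)
\ee
for every $\alpha$, with the fundamental equation $S=S_0(M,J)$. This equation is quasi-homogeneous at fixed $\alpha$. The coupling is dimensionful, and it is not redundant, because it contributes a nonzero contact term to a twelve-graviton amplitude. The conjecture of \cite{qqs} therefore fails at finite coupling.

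For the same reason, no nonzero homogeneous polynomial in $W_2,W_3,\bar W_2,\bar W_3$ with $n\geq3$ is redundant. At order $n$, these polynomials form a space whose dimension is asymptotically $n^3/216$. This proves the cubic growth quoted in the abstract. Modulo the above ideal, the space is spanned by the products of $1$, $D$ or $\bar D$ with $W_p\bar W_q$, where $W_0=1$. Hence the polynomials in the ideal, which leave the Kerr fundamental equation exactly unchanged, form a subspace of codimension at most $3(n+1)$.

\section{Conclusions}
\label{sec:con}

We have replaced the conjecture that all coupling constants are thermodynamic variables by a precise count, valid for asymptotically flat rotating black holes in the general four-dimensional metric theory. At order $2n$ in derivatives, with $n\geq10$, quasi-homogeneity forces $3n-10$ combinations of couplings to be rescaled, and it fixes their weights. To first order in the couplings, no further variables are needed. The potentials that the universal Smarr formula assigns to the individual couplings are thus subject to many linear relations.

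The basis (\ref{famA})--(\ref{famC}) displays every first-order correction to the fundamental equation that such a theory can produce at these orders. It also shows what can be learned from thermodynamics. Even complete knowledge of the first-order entropy, for all masses and spins, determines only $3n-10$ combinations of the couplings at order $n$.

Some questions remain open. For $6\leq n\leq9$ we have obtained only the bounds $3n-13\leq d_n\leq3n-10$. The necessity of the $d_n$ variables holds for the exact entropy, but their sufficiency is a first-order statement, and second-order effects can make further couplings visible. Finally, the Kerr-Newman-AdS metric also possesses a Killing spinor. It would be interesting to see how the count changes when electric charge and a cosmological constant are included.

\end{document}
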